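\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bL{\mathbb{L}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bT{\mathbb{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fR{\mathbf{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}

\begin{document}

\title[Stochastic singular integrals without doubling]
{Stochastic singular integral operators without the doubling condition and optimal $L_p$-bounds for SPDEs}
\author{Claude}
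\date{Autonomous unpublished manuscript}


\subjclass[2020]{60H15, 42B20, 42B25, 35B45}

\keywords{Stochastic singular integral, H\"ormander condition, non-doubling measure, parabolic Littlewood-Paley inequality, maximal regularity}

\begin{abstract}
We study the stochastic singular integral
$$
\bT g(t,x)=\int_0^t\int_{\cO}K(r,t,z,x)g(r,z)\,\mu(dz)\,dW_r .
$$
I.~Kim and K.-H.~Kim showed that an $L_2$-bound and a stochastic H\"ormander condition imply the $L_p$-bound for $p\geq2$, provided that the measure is doubling and the Fefferman-Stein theorem is available. We prove that for distances of parabolic type these provisos can be removed, with nothing in their place. The space $(\cO,\mu)$ may be a general measure space with an arbitrary distance, and no growth condition on $\mu$ or size condition on $K$ is assumed. Moreover,
$$
\|\bT\|_{\bL_p\to\bL_p}\leq 240\,C_0^4\,(N_0+N_1)\,p,\qquad p\geq2,
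$$
where $N_0$ is the $L_2$-norm and $C_0,N_1$ are the constants of the H\"ormander condition. The order $p$ is optimal, and it is also obtained in the original doubling setting. On $\fR^d$ the $L_2$-bound extrapolates with an arbitrary weight. We apply these results to second-order SPDEs with excessive weights and to generators of subordinate Brownian motions without scaling conditions.
\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on-Zygmund theorem derives the $L_p$-boundedness of an operator $f\mapsto\int K(x,y)f(y)\mu(dy)$ from an $L_2$-bound and H\"ormander's regularity condition on $K$ (see \cite{Stein}). It has a third hypothesis, which concerns the measure. Classically $\mu$ is doubling. In the non-homogeneous theory \cite{NTV,Tolsa,HLYY}, doubling is traded for an upper bound on the growth of $\mu$ and a matching pointwise bound on $K$; see also \cite{CR} for locally doubling spaces. Some such hypothesis is unavoidable. On a space consisting of two points of masses $1$ and $\varepsilon$, H\"ormander's condition is void, but an operator of norm one in $L_2$ can have norm $\varepsilon^{1/p-1/2}$ in $L_p$.

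Stochastic singular integrals come from equations such as
\begin{equation}\label{heat}
du=\Delta u\,dt+g\,dW_t,\qquad u(0)=0,
\end{equation}
for which $\nabla u$ is the stochastic convolution of $g$ with the gradient of the heat kernel. Krylov \cite{Kr94,Kr99} estimated $\nabla u$ in $L_p$, $p\geq 2$, by means of a parabolic Littlewood-Paley inequality. Van Neerven, Veraar and Weis \cite{NVW12} obtained such estimates for generators with a bounded $H^\infty$-calculus; the limits of that approach are determined in \cite{LNVW}. Kim and Kim \cite{KK} considered general operators
\begin{equation}\label{T}
\bT g(t,x)=\int_0^t\int_{\cO}K(r,t,z,x)g(r,z)\,\mu(dz)\,dW_r,
\end{equation}
with $\mu$ the Lebesgue measure on a domain $\cO\subset\fR^d$, and introduced the stochastic H\"ormander condition
\begin{equation}\label{hor}
\int_0^T\left[\int_{\rho(X,Z)\geq C_0\rho(X,Y)}|K(r,t,z,x)-K(r,s,z,y)|\,\mu(dz)\right]^2dr\leq N_1^2 .
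\end{equation}
Here $X=(t,x)$, $Y=(s,y)$, $Z=(r,z)$, and $\rho$ is a quasi-metric on $(0,T)\times\cO$. Their main theorem says that (\ref{hor}) and an $L_2$-bound imply the $L_p$-bound for all $p\geq2$, if $\rho$ is doubling and admits the Fefferman-Stein theorem. Later Lorist and Veraar \cite{LV} developed an extrapolation theory in the time variable for operator-valued kernels. Under a Dini condition they also obtained sharp $A_p$-weighted bounds, using the $\ell^2$-sparse domination of \cite{Lo}. See Lorist's thesis \cite{Lothesis} for space-time kernels on spaces of homogeneous type. All of these Calder\'on-Zygmund type theorems assume a doubling measure.

Our goal is to show that the stochastic theory, unlike the classical one, does not need the third hypothesis. We prove the following.

\begin{enumerate}
\item If $\rho(X,Y)=|t-s|\vee\sigma(x,y)$, which after a change of scale includes the usual parabolic distances, then (\ref{hor}) and the $L_2$-bound alone imply the $L_p$-bound. Nothing is assumed about the relation between $\mu$ and $\sigma$, and $\sigma$ need not satisfy any triangle inequality. The constant is explicit and depends only on $p$ and the constants in the two hypotheses.
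\item On $\fR^d$, and on any space with distances at all scales, the same implication holds with an \emph{arbitrary} weight $w(t,x)\geq0$.
\item In these cases, and in the full generality of \cite{KK}, the norm of $\bT$ is $O(p)$ as $p\to\infty$. This order is attained by (\ref{heat}). No rate is given in \cite{KK}. For Dini kernels on doubling spaces a rate can be extracted from the sparse bounds of \cite{Lo,LV}, but those bounds do not cover (\ref{hor}).
\item The $L_p$-boundedness in these cases extends to nonrandom operator-valued kernels, starting from any exponent $q\geq 2$.
\end{enumerate}
Extrapolation to smaller exponents, which is also treated in \cite{LV}, is not considered here.

The proof uses two features of (\ref{T}). First, the kernel vanishes for $r\geq t$. By moving the point $X$ backward in time until the kernel disappears, we extract a size estimate from the H\"ormander condition itself. Second, the square function $\cG$ associated with $\bT$ has no cancellation in $r$. Truncation in time can only decrease it, and this replaces Cotlar's inequality. For $|f|\leq1$ we then define
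$$
D_0=(0,T)\times\cO,\qquad D_{k+1}=D_k\cap\{\cG(f1_{D_k})>2N_0\},
$$
and prove the pointwise bound $(\cG f)^2\leq N(2+\sum_{k\geq1}1_{D_k})$. The $L_2$-bound makes the measures of the $D_k$ decay geometrically. This recursion is modelled on the stopping-time proofs of sparse domination by Lacey \cite{La} and Lerner \cite{Le}, and summing squares along it follows Lorist \cite{Lo}. Causality was used for a different purpose in the sparse bounds of Hyt\"onen and Ros\'en \cite{HR}. In contrast with these works, we use no cubes, covering lemmas or maximal functions.

Section \ref{sec main} contains the main theorems. Their deterministic core, a parabolic Littlewood-Paley inequality, is proved in Section \ref{sec LP}, and the proofs are completed in Section \ref{sec proof}. Section \ref{sec app} gives applications to SPDEs and shows that the order $p$ is optimal.

Some notation is needed. We write $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$ and $a_+=a\vee0$, and $\lceil a\rceil$ is the least integer not smaller than $a$. The norm of $l_2$ is denoted by $|\cdot|$. Space-time points are $X=(t,x)$, $Y=(s,y)$, $Z=(r,z)$. Repeated indices are summed, and the argument $\omega$ is usually suppressed. The value of a constant $N$ may change from one occurrence to the next, and $N(\cdots)$ lists the quantities on which it depends.

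\section{Main result}\label{sec main}

Let $(\Omega,\cF,\bP)$ be a probability space with a filtration satisfying the usual conditions, $\cP$ the predictable $\sigma$-field, and $W^1,W^2,\ldots$ independent Wiener processes relative to this filtration. Let $(\cO,\cB,\mu)$ be a $\sigma$-finite measure space with $\cB$ countably generated. Fix $T\in(0,\infty]$ and a measurable function $w\geq0$ on $\cO_T:=(0,T)\times\cO$ with finite values, and put
$$
\nu(dX)=w(t,x)\,dt\,\mu(dx),\qquad \|g\|_{\bL_p(w)}=\left(\bE\int_{\cO_T}|g|^p\,d\nu\right)^{1/p}.
$$
The space of $\cP\otimes\cB$-measurable $l_2$-valued functions with finite norm is denoted by $\bL_p(w,l_2)$. We omit $w$ when $w\equiv1$.

Let $K(\omega,r,t,z,x)$ be a complex-valued $\cP\otimes\cB((0,T))\otimes\cB\otimes\cB$-measurable function which vanishes for $r\geq t$. So that the inner integral in (\ref{T}) makes sense, we suppose that $K(r,t,\cdot,x)\in L_1(\mu)$. No bound on this norm is imposed. For bounded measurable $f:\cO_T\to l_2$ set
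\begin{equation}\label{G}
\begin{split}
\cK f(r,X)&=\int_{\cO}K(r,t,z,x)f(r,z)\,\mu(dz),\\
\cG f(X)&=\left[\int_0^t|\cK f(r,X)|^2dr\right]^{1/2}.
\end{split}
\end{equation}
For bounded $\cP\otimes\cB$-measurable $g=(g^1,g^2,\ldots)$ we define
$$
\bT g(X)=\int_0^t\cK g^k(r,X)\,dW^k_r
$$
at those $X$ for which $\cG g(X)<\infty$ a.s. A jointly measurable version is always taken.

\begin{defn}
A gauge on a measurable space $D$ is a function $\rho:D\times D\to[0,\infty)$, measurable in the second variable, such that $\rho(X,Y)=0$ if and only if $X=Y$. For $c\in[0,\infty]$ we put $B_c(X)=\{Z\in D:\rho(X,Z)<c\}$.
\end{defn}

Fix a gauge $\rho$ on $\cO_T$.

\begin{assumption}[$L_2$-boundedness]\label{as L2}
There is $N_0>0$ such that
$$
\|\cG g\|_{\bL_2(w)}\leq N_0\|g\|_{\bL_2(w)}
$$
for all bounded $g\in\bL_2(w,l_2)$.
\end{assumption}

By It\^o's isometry, this says that $\bT g$ is defined $\nu$-a.e. and $\|\bT g\|_{\bL_2(w)}\leq N_0\|g\|_{\bL_2(w)}$.

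\begin{assumption}[A weak H\"ormander condition]\label{as hor}
There are $C_0\geq1$ and $N_1\geq0$ such that, for all $\omega$ and all $X,Y\in\cO_T$,
\begin{equation}\label{weak hor}
\cG f(X)\leq\cG f(Y)+N_1\quad\text{whenever $|f|\leq1$ and $f=0$ on $B_{C_0\rho(X,Y)}(X)$.}
\end{equation}
\end{assumption}

If (\ref{hor}) holds for all $\omega,X,Y$, then (\ref{weak hor}) follows from Minkowski's inequality. Unlike (\ref{hor}), condition (\ref{weak hor}) is unaffected when $K$ is multiplied by a function of $(r,t,x)$ of modulus one.

\begin{assumption}\label{as cases}
One of the following holds, where $\sigma$ is a gauge on $\cO$ and $N_2\geq1$.
\begin{itemize}
\item[(A)] $\rho(X,Y)=|t-s|\vee\sigma(x,y)$ and $w\equiv1$.
\item[(B)] $\rho(X,Y)=|t-s|\vee\sigma(x,y)$, the weight $w$ is arbitrary, $\sigma$ is symmetric, $\sigma(x,y)\leq N_2(\sigma(x,z)+\sigma(z,y))$, and for every $x\in\cO$ and $c\in(0,T)$ there is $y\in\cO$ with $c/N_2\leq\sigma(x,y)\leq c$.
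\item[(C)] $\rho$ is any gauge, and $0<\nu(B_{2c}(X))\leq N_2\,\nu(B_c(X))<\infty$ for all $X\in\cO_T$ and $c>0$.
\end{itemize}
\end{assumption}

Case (A) places no restriction on $\mu$ or $\sigma$, and case (B) places none on $\mu$ or $w$.

\begin{thm}\label{main thm}
Let Assumptions \ref{as L2}, \ref{as hor} and \ref{as cases} hold. Then, for every $p\in[2,\infty)$, the operator $\bT$ extends continuously from bounded functions to $\bL_p(w,l_2)$, and
\begin{equation}\label{main est}
\|\bT g\|_{\bL_p(w)}\leq N(N_0+N_1)\,p\,\|g\|_{\bL_p(w)},
\end{equation}
where $N=240\,C_0^4$ in case {\rm(A)} and $N=N(C_0,N_2)$ in cases {\rm(B)} and {\rm(C)}. Moreover, if $g\in\bL_2(w,l_2)$, $|g|\leq1$ and $\lambda=(2eN(N_0+N_1))^{-1}$, then
\begin{equation}\label{exp est}
\bE\int_{\cO_T}\left(e^{\lambda|\bT g|}-1-\lambda|\bT g|\right)d\nu\leq\frac12\|g\|_{\bL_2(w)}^2 .
\end{equation}
\end{thm}

\begin{remark}
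The main theorem of \cite{KK} is contained in case (C), with $w\equiv1$ and $\mu$ the Lebesgue measure. Its Fefferman-Stein hypothesis is not needed.

Distances of the form $|t-s|^{1/\gamma}+\sigma(x,y)$ fall under (A) and (B). Indeed, if (\ref{weak hor}) holds for such a distance, then it holds for $|t-s|\vee\sigma(x,y)^\gamma$ with $(2C_0)^\gamma$ in place of $C_0$.
\end{remark}

\begin{example}
Assumption \ref{as cases} cannot be omitted. Let $\cO$ be a single point of mass one, $T=2$, $\rho=|t-s|$, $0<\eta\leq1/2$, $L=\log(1/\eta)$, and
$$
K(r,t)=\eta^{-1/2}1_{(0,\eta)}(r)\log\frac{t\vee\eta}{\eta},\qquad w=1_{(0,\eta)}+\eta L^{-2}1_{(1,2)} .
$$
If $r<\eta$ and $|t-r|\geq2|t-s|$, then $(s\vee\eta)/(t\vee\eta)\in[1/2,3/2]$. Thus (\ref{hor}) holds with $C_0=2$ and $N_1=1$. Assumption \ref{as L2} holds with $N_0=2$, because $\log(2/\eta)\leq 2L$. However, $g=(1_{(0,\eta)},0,\ldots)$ gives $\|\bT g\|^p_{\bL_p(w)}\geq L^{p-2}\|g\|_{\bL_p(w)}^p$. So for $p>2$ there is no bound in terms of $p,C_0,N_0,N_1$.
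\end{example}

The second theorem concerns operator-valued kernels and one Wiener process. We refer to \cite{HNVW} for type and to \cite{NVW07} for stochastic integration in UMD spaces.

\begin{thm}\label{banach thm}
Let $E$ and $F$ be separable Banach spaces, $F$ being a UMD space of type $2$. Let $K$ be a nonrandom $\cL(E,F)$-valued kernel, measurable in the strong operator topology, such that $K=0$ for $r\geq t$ and $\int_{\cO}\|K(r,t,z,x)\|\mu(dz)<\infty$. Suppose that {\rm(\ref{hor})} holds for all $X,Y$ with the operator norm in place of the modulus, and that Assumption \ref{as cases} holds. If the operator {\rm(\ref{T})} is bounded in the $\bL_q(w)$-norms on bounded nonrandom $E$-valued functions for some $q\in[2,\infty)$, then it is bounded in the $\bL_p(w)$-norms on predictable $E$-valued functions for every $p\in[q,\infty)$.
\end{thm}

When $\cO$ is a single point and $w\equiv 1$, this reduces to the upward extrapolation of \cite{LV} for Volterra kernels. Both theorems are proved in Section \ref{sec proof}.

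\section{Parabolic Littlewood-Paley inequality}\label{sec LP}

Nothing is random in this section. Let $E$ be a separable Banach space with norm $|\cdot|$. The letters $f$ and $h$ denote bounded measurable $E$-valued functions defined at every point of $\cO_T$. For an interval $I$, we write $f1_I$ for $f(r,z)1_I(r)$. The abbreviation a.e.\ refers to $dr\,\mu(dz)$, and $\|\cdot\|_p$ is the norm of $L_p(\nu)$.

\begin{defn}\label{def causal}
A causal square function with constant $\vartheta\geq1$ assigns to each $f$ a measurable function $\cG f:\cO_T\to[0,\infty]$ so that the following hold at every point.
\begin{itemize}
\item[(G1)] $\cG(f+h)\leq\cG f+\cG h$, and $\cG(cf)=c\,\cG f$ for $c>0$.
\item[(G2)] For every finite partition of $(0,T)$ into intervals $I_k$,
$$
\max_k\cG(f1_{I_k})\leq\cG f\leq\vartheta\Big[\sum_k\cG(f1_{I_k})^2\Big]^{1/2}.
$$
\item[(G3)] $\cG f(t,x)=0$ if $f=0$ a.e.\ on $(0,t)\times\cO$.
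\item[(G4)] $\cG f\leq\liminf_n\cG f_n$ if the $f_n$ are uniformly bounded and $f_n\to f$ a.e.
\end{itemize}
\end{defn}

For fixed $\omega$, formula (\ref{G}) defines a causal square function with $E=l_2$ and $\vartheta=1$. Here (G4) follows from dominated convergence in $z$ and Fatou's lemma in $r$.

\begin{thm}[Parabolic Littlewood-Paley inequality]\label{LP thm}
Let $\cG$ be a causal square function satisfying {\rm(\ref{weak hor})}, and let Assumption \ref{as cases} hold. Suppose that for some $q\in[1,\infty)$, $N_0>0$ and all $f$,
\begin{equation}\label{Lq}
\|\cG f\|_q\leq N_0\|f\|_q .
\end{equation}
Then for all $p\in[q,\infty)$ and all $f$,
$$
\|\cG f\|_p\leq N\vartheta(N_0+N_1)\sqrt{p/q}\,\|f\|_p,
$$
where $N=120\,C_0^4$ in case {\rm(A)} and $N=N(C_0,N_2)$ in cases {\rm(B)} and {\rm(C)}.
\end{thm}

We prove this after four lemmas, in all of which the hypotheses of the theorem are in force. Assumption \ref{as cases} is used only in the first.

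\begin{lemma}\label{lem annulus}
There is a constant $N_3$ such that $\cG f(X)\leq N_3$ whenever $X\in\cO_T$, $\delta>0$, $|f|\leq1$, and $f=0$ outside $B_{2C_0^2\delta}(X)\setminus B_\delta(X)$. One can take $N_3=4C_0^4(N_0+N_1)$ in case {\rm(A)} and $N_3=N(C_0,N_2)(N_0+N_1)$ in the other cases.
\end{lemma}

\begin{proof}
By (G1) and (G3), we may assume that $f=0$ for $r\geq t$.

\emph{Step 1: averaging.} Let $|h|\leq1$ and $h=0$ on $B_\delta(X)$. Let $V\subset B_{\delta/C_0}(X)$ satisfy $0<\nu(V)<\infty$. Inequality (\ref{weak hor}) applies to $h$ for every $Y\in V$, so by (\ref{Lq})
\begin{equation}\label{average}
\cG h(X)\leq N_1+\inf_V\cG h\leq N_1+N_0\left(\frac{\nu(\{h\neq0\})}{\nu(V)}\right)^{1/q}.
\end{equation}
Taking $h=f$ and $V=B_{\delta/C_0}(X)$ settles case (C). From now on $\rho=|t-s|\vee\sigma(x,y)$.

\emph{Step 2: moving backward in time.} Let $y\in\cO$, $\eta>0$ and $|h|\leq1$. Suppose that $h(r,z)=0$ whenever $\sigma(y,z)<\eta$ or $r\leq t-2C_0^2\delta$. We claim that
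\begin{equation}\label{chain}
\cG h(t,y)\leq mN_1,\qquad m=\lceil2C_0^3\delta/\eta\rceil .
\end{equation}
Take $s$ with $(t-2C_0^2\delta)_+<s<t$, and put $h_s=h1_{[s,T)}$ and $Y_j=(t-j(t-s)/m,\,y)$ for $0\leq j\leq m$. Then $C_0\rho(Y_j,Y_{j+1})\leq\eta$, and $h_s$ vanishes on $B_\eta(Y_j)$. Applying (\ref{weak hor}) $m$ times, we get
$$
\cG h_s(t,y)\leq\cG h_s(s,y)+mN_1=mN_1,
$$
where the equality is (G3). Letting $s\downarrow(t-2C_0^2\delta)_+$ and using (G4) proves (\ref{chain}).

\emph{Step 3: cases {\rm(A)} and {\rm(B)}.} For a number $\eta\in(0,\delta]$ to be chosen, let
$$
U=\{z:\sigma(x,z)<\eta\},\qquad f_1=f1_{z\notin U},\qquad f_2=f1_{z\in U}.
$$
By (\ref{chain}) with $y=x$, we have $\cG f_1(X)\leq mN_1$. Since $f=0$ on $B_\delta(X)$, the function $f_2$ vanishes unless $t-2C_0^2\delta<r\leq t-\delta$. In estimating $\cG f_2(X)$ we may therefore assume $\delta<t$.

In case (A) choose $\eta=\delta/C_0$, so that $m\leq3C_0^4$. If $\mu(U)=0$, then $\cG f_2(X)=0$. Otherwise take sets $U_j\uparrow U$ of positive finite measure, and apply (\ref{average}) to $h=f1_{z\in U_j}$ and $V=(t-\eta,t)\times U_j$. Since
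$$
\frac{\nu(\{h\neq0\})}{\nu(V)}\leq\frac{2C_0^2\delta\,\mu(U_j)}{\eta\,\mu(U_j)}=2C_0^3,
$$
(G4) gives $\cG f_2(X)\leq N_1+2C_0^3N_0$. Hence $\cG f(X)\leq4C_0^4(N_0+N_1)$.

In case (B) choose $\eta=\delta/(2C_0N_2^2)$, so that $m=\lceil4C_0^4N_2^2\rceil$. Pick $y$ with $\delta/(C_0N_2)\leq\sigma(x,y)\leq\delta/C_0$. By (\ref{weak hor}), $\cG f_2(X)\leq\cG f_2(t,y)+N_1$. For $z\in U$,
$$
\sigma(y,z)\geq\sigma(x,y)/N_2-\sigma(x,z)>\eta .
$$
Thus (\ref{chain}) applies to $f_2$ at $(t,y)$, and $\cG f(X)\leq(2m+1)N_1$.
\end{proof}

For fixed $X\in\cO_T$ and $c\in(0,\infty]$, let
$$
\ell(c)=\inf\{s:(s,y)\in B_c(X)\text{ for some }y\}.
$$
The function $\ell$ is nonincreasing, $\ell(c)\leq t$, and $\ell(\infty)=0$.

\begin{lemma}\label{lem tail}
Let $0<\delta<\infty$ and $|h|\leq1$. If $h$ vanishes on $B_\delta(X)$ and for $r<\ell(2C_0\delta)$, then $\cG h(X)\leq N_1+N_3$.
\end{lemma}

\begin{proof}
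Let $h'$ be equal to $h$ outside $B_{2C_0^2\delta}(X)$ and to zero on this set. Lemma \ref{lem annulus} gives $\cG(h-h')(X)\leq N_3$. Choose points $Y_j=(s_j,y_j)\in B_{2C_0\delta}(X)$ with $s_j\to\ell(2C_0\delta)$. By (\ref{weak hor}) and (G3),
$$
\cG(h'1_{[s_j,T)})(X)\leq\cG(h'1_{[s_j,T)})(Y_j)+N_1=N_1 .
$$
Since $h'1_{[s_j,T)}\to h'$ a.e., (G4) yields $\cG h'(X)\leq N_1$.
\end{proof}

The next lemma is the key step. Put
$$
M=\vartheta(2N_0+2N_1+N_3).
$$

\begin{lemma}\label{lem key}
Let $|f|\leq1$, and define $D_0=\cO_T$ and $D_{k+1}=D_k\cap\{\cG(f1_{D_k})>2N_0\}$. Then $\nu(D_k)^{1/q}\leq2^{-k}\|f\|_q$ for $k\geq1$, and at every point of $\cO_T$
\begin{equation}\label{pointwise}
\cG f\leq M\Big(2+\sum_{k\geq1}1_{D_k}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Chebyshev's inequality and (\ref{Lq}), $\nu(D_{k+1})\leq2^{-q}\int_{D_k}|f|^qd\nu$. As $|f|\leq1$, the first assertion follows by induction.

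Inequality (\ref{pointwise}) is trivial on $\bigcap_kD_k$. So fix $n\geq0$ and $X\in D_n\setminus D_{n+1}$. Let
$$
\delta_k=\inf\{\rho(X,Y):Y\notin D_k\},\qquad\inf\emptyset=\infty .
$$
Then $\infty=\delta_0\geq\delta_1\geq\cdots\geq\delta_{n+1}=0$ and $B_{\delta_k}(X)\subset D_k$. Fix $\varepsilon>0$ and set
$$
c_k=\delta_k\vee\varepsilon,\qquad s_k=\ell(2C_0c_k),\qquad h=f1_{\cO_T\setminus B_\varepsilon(X)} .
$$
We have $0=s_0\leq s_1\leq\cdots\leq s_{n+1}$, so the intervals
$$
I_k=(0,T)\cap[s_k,s_{k+1})\quad(0\leq k\leq n),\qquad I_{n+1}=(0,T)\cap[s_{n+1},T)
$$
form a partition of $(0,T)$. We claim that
\begin{equation}\label{piece}
\cG(h1_{I_k})(X)\leq2N_0+2N_1+N_3,\qquad0\leq k\leq n+1 .
\end{equation}

For $k=n+1$ this follows from Lemma \ref{lem tail} with $\delta=c_{n+1}=\varepsilon$. Now let $k\leq n$ and $I_k\neq\emptyset$. Then $c_k>c_{k+1}$, and hence
$$
c_k=\delta_k>c_{k+1}\geq\delta_{k+1}.
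$$
Every point of $B_{2C_0c_{k+1}}(X)$ has time coordinate at least $s_{k+1}$. Therefore $f1_{I_k}$ vanishes on this set, which contains $B_\varepsilon(X)$. In particular,
$$
h1_{I_k}=f1_{I_k}=f1_{D_k}1_{I_k}+f1_{\cO_T\setminus D_k}1_{I_k}.
$$
The last term is zero if $\delta_k=\infty$. Otherwise it vanishes on $B_{\delta_k}(X)$ and for $r<s_k=\ell(2C_0\delta_k)$, so Lemma \ref{lem tail} gives
$$
\cG(f1_{\cO_T\setminus D_k}1_{I_k})(X)\leq N_1+N_3 .
$$
For the other term, note that $\delta_{k+1}<(2c_{k+1})\wedge\delta_k$. Hence there is $Y\notin D_{k+1}$ with $\rho(X,Y)<(2c_{k+1})\wedge\delta_k$. This point belongs to $D_k\setminus D_{k+1}$, so $\cG(f1_{D_k})(Y)\leq2N_0$. Also, $f1_{I_k}$ vanishes on $B_{C_0\rho(X,Y)}(X)$. By (\ref{weak hor}) and the first inequality in (G2),
$$
\cG(f1_{D_k}1_{I_k})(X)\leq\cG(f1_{D_k}1_{I_k})(Y)+N_1\leq\cG(f1_{D_k})(Y)+N_1\leq2N_0+N_1 .
$$
This proves (\ref{piece}).

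The second inequality in (G2) now gives $\cG h(X)\leq M\sqrt{n+2}$. As $\varepsilon\downarrow0$, we have $h\to f$ at every point other than $X$. By (G4), $\cG f(X)\leq M\sqrt{n+2}$, which is (\ref{pointwise}) at $X$.
\end{proof}

\begin{lemma}\label{lem trunc}
If $a>0$, $|f|\leq a$ and $n\geq1$ is an integer, then
$$
\big\|(\cG f-aM\sqrt{n+1})_+\big\|_q\leq2^{1-n}M\|f\|_q .
$$
\end{lemma}

\begin{proof}
By homogeneity we may take $a=1$. From (\ref{pointwise}),
$$
\cG f\leq M\Big(n+1+\sum_{k\geq n}1_{D_k}\Big)^{1/2}\leq M\sqrt{n+1}+M\sum_{k\geq n}1_{D_k},
$$
and $\sum_{k\geq n}\nu(D_k)^{1/q}\leq2^{1-n}\|f\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LP thm}]
We may assume $p>q$. We use a Marcinkiewicz type splitting, arranged so that the constant stays bounded as $p\downarrow q$. For $j\in\bZ$ and $m\geq1$ put
$$
f_{j,0}=f1_{|f|>2^j},\qquad f_{j,m}=f1_{2^{j-m}<|f|\leq2^{j-m+1}},\qquad n_m=\lceil pm/q\rceil .
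$$
By (G1) and (G4), $\cG f\leq\sum_{m\geq0}\cG f_{j,m}$. Since $n_m+1\leq3pm/q$ and $\sum_{m\geq1}2^{-m}\sqrt m\leq\sqrt2$,
$$
\sum_{m\geq1}2^{1-m}M\sqrt{n_m+1}\leq5M\sqrt{p/q}=:\Lambda .
$$
Consequently
$$
(\cG f-2^j\Lambda)_+\leq\cG f_{j,0}+\sum_{m\geq1}\big(\cG f_{j,m}-2^{j-m+1}M\sqrt{n_m+1}\big)_+ .
$$
By (\ref{Lq}) and Lemma \ref{lem trunc},
\begin{equation}\label{level}
\|(\cG f-2^j\Lambda)_+\|_q\leq2M\sum_{m\geq0}2^{-pm/q}\|f1_{|f|>2^{j-m}}\|_q .
\end{equation}

Let $b=(1-2^{q-p})^{-1}$. Summing a geometric series, we find
$$
\sum_{j\in\bZ}2^{j(p-q)}\|f1_{|f|>2^{j-m}}\|_q^q\leq b\,2^{m(p-q)}\|f\|_p^p .
$$
Hence (\ref{level}) and Minkowski's inequality in $j$ give
$$
\sum_{j\in\bZ}2^{j(p-q)}\|(\cG f-2^j\Lambda)_+\|_q^q\leq\Big(2M\sum_{m\geq0}2^{-m}\Big)^qb\,\|f\|_p^p=(4M)^qb\,\|f\|_p^p .
$$
On the other hand, for $G\in[0,\infty]$, keeping only the $j$ with $2^j\Lambda\leq G/2$ shows that
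$$
\sum_{j\in\bZ}2^{j(p-q)}(G-2^j\Lambda)_+^q\geq b\left(\frac{G}{4\Lambda}\right)^{p-q}\left(\frac G2\right)^q .
$$
Taking $G=\cG f(X)$ and integrating, we obtain
$$
\|\cG f\|_p^p\leq(8M)^q(4\Lambda)^{p-q}\|f\|_p^p\leq(4\Lambda)^p\|f\|_p^p .
$$
Thus $\|\cG f\|_p\leq20M\sqrt{p/q}\,\|f\|_p$. It remains to insert the value of $N_3$ from Lemma \ref{lem annulus}. In case (A) it gives $M\leq6\vartheta C_0^4(N_0+N_1)$.
\end{proof}

\section{Proofs of Theorems \ref{main thm} and \ref{banach thm}}\label{sec proof}

For a random kernel the sets $D_k$ need not be predictable. We therefore first convert Assumption \ref{as L2} into a pathwise bound.

\begin{lemma}\label{lem path}
Under Assumption \ref{as L2}, for almost every $\omega$ inequality {\rm(\ref{Lq})} holds with $q=2$ for all bounded measurable $f:\cO_T\to l_2$.
\end{lemma}

\begin{proof}
For a bounded measurable scalar function $h$ on $\cO$, let
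$$
Q(\omega,r,h)=\int_{\cO_T}\left|\int_{\cO}K(\omega,r,t,z,x)h(z)\,\mu(dz)\right|^2\nu(dX).
$$
By Fubini's theorem, $\|\cG f\|_2^2=\sum_k\int_0^TQ(\omega,r,f^k(r,\cdot))\,dr$. So it is enough to show that, for almost every $(\omega,r)$,
\begin{equation}\label{fibre}
Q(\omega,r,h)\leq N_0^2\int_{\cO}|h(z)|^2w(r,z)\,\mu(dz)
\end{equation}
for all such $h$.

Take sets $U_n\uparrow\cO$ of finite measure, and let $\chi_{n,r}$ be the indicator of $\{z\in U_n:w(r,z)\leq n\}$. Fix a countable algebra generating $\cB$. Let $\cH$ be the countable set of simple functions over this algebra whose values have rational real and imaginary parts.

For $h\in\cH$ and $n\geq1$, the set $\Gamma$ of those $(\omega,r)$ for which (\ref{fibre}) fails for $h\chi_{n,r}$ is predictable. Apply Assumption \ref{as L2} to the function whose only nonzero component is $1_\Gamma1_{r<m}h\chi_{n,r}$. Since $m$ is arbitrary, $\Gamma$ is a null set.

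Fix $(\omega,r)$ outside the union of these null sets. Any bounded measurable $h$ is, on $U_n$, the $\mu$-a.e.\ limit of a uniformly bounded sequence in $\cH$. By dominated convergence and Fatou's lemma, (\ref{fibre}) holds for $h\chi_{n,r}$. Letting $n\to\infty$ gives (\ref{fibre}) for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $g\in\bL_p(w,l_2)$ be bounded. By Lemma \ref{lem path}, Theorem \ref{LP thm} applies for almost every $\omega$ with $q=2$ and $\vartheta=1$. Denoting its constant by $N'$ and taking expectations, we get
$$
\|\cG g\|_{\bL_p(w)}\leq N'(N_0+N_1)\sqrt{p/2}\,\|g\|_{\bL_p(w)} .
$$
In particular $\bT g(X)$ is defined for $\nu$-almost every $X$.

A real continuous local martingale $m$ with $m_0=0$ satisfies
$$
\|m_t\|_{L_p(\Omega)}\leq2\sqrt p\,\|\langle m\rangle_t^{1/2}\|_{L_p(\Omega)},\qquad p\geq2,
$$
by Carlen and Kr\'ee \cite{CK}. For fixed $X$ we apply this to the real and imaginary parts of $\int_0^{\cdot}\cK g^k(r,X)dW_r^k$, whose brackets at time $t$ are at most $\cG g(X)^2$. This gives
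$$
\bE|\bT g(X)|^p\leq(8p)^{p/2}\,\bE\,\cG g(X)^p .
$$
Integration with respect to $\nu$ yields (\ref{main est}) with $N=2N'$. Bounded functions are dense in $\bL_p(w,l_2)$, so $\bT$ extends as claimed.

If $|g|\leq1$, then $\|g\|^p_{\bL_p(w)}\leq\|g\|^2_{\bL_2(w)}$. Expanding the exponential and using (\ref{main est}) and $p^p\leq e^pp!$ for integers $p\geq 2$, we bound the left side of (\ref{exp est}) by $\sum_{p\geq2}2^{-p}\|g\|_{\bL_2(w)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach thm}]
For measurable $\Phi:(0,T)\to F$, let $\|\Phi\|_\gamma$ be its norm in the space $\gamma(L_2(0,T),F)$ of $\gamma$-radonifying operators. We set $\|\Phi\|_\gamma=\infty$ if $\Phi$ does not represent an element of this space. We use four known facts; see \cite[Chapter 9]{HNVW} for the first three and \cite{NVW07} for the last.
\begin{itemize}
\item[(a)] $\|1_I\Phi\|_\gamma\leq\|\Phi\|_\gamma$ for every interval $I$.
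\item[(b)] Since $F$ has type $2$, there is $\vartheta\geq1$ such that $\|\Phi\|_\gamma\leq\vartheta\|\Phi\|_{L_2((0,T);F)}$, and $\|\sum_k\Phi_k\|_\gamma^2\leq\vartheta^2\sum_k\|\Phi_k\|_\gamma^2$ for disjointly supported $\Phi_k$.
\item[(c)] If $\Phi_n\to\Phi$ a.e., then $\|\Phi\|_\gamma\leq\liminf_n\|\Phi_n\|_\gamma$. This is the $\gamma$-Fatou lemma in a space not containing $c_0$.
\item[(d)] Since $F$ is a UMD space, a predictable $\Phi$ is stochastically integrable in $L_p(\Omega;F)$, $1<p<\infty$, if and only if $\bE\|\Phi\|^p_\gamma<\infty$. In that case $\bE\|\int_0^T\Phi\,dW\|^p$ and $\bE\|\Phi\|_\gamma^p$ are comparable, with constants depending only on $p$ and $F$.
\end{itemize}

Define $\cG f(X)=\|\cK f(\cdot,X)\|_\gamma$. By (c), $\|\cdot\|_\gamma$ is lower semicontinuous for local convergence in measure, so $\cG f$ is measurable. Properties (G1) and (G3) are clear, (G2) follows from (a) and (b), and (G4) follows from (c). If $f$ is as in (\ref{weak hor}), then (b) and (\ref{hor}) give
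$$
\cG f(X)\leq\cG f(Y)+\vartheta\|\cK f(\cdot,X)-\cK f(\cdot,Y)\|_{L_2((0,T);F)}\leq\cG f(Y)+\vartheta N_1 .
$$
By (d), the hypothesis on $\bT$ implies (\ref{Lq}) for some $N_0$. Theorem \ref{LP thm} now bounds $\cG$ in $L_p(\nu)$. Apply this bound to $g(\omega,\cdot)$ for a bounded predictable $g$, take expectations, and use (d) with the exponent $p$. The result follows by density.
\end{proof}

\section{Application to SPDE: maximal $L_p$-regularity}\label{sec app}

In this section $\cO=\fR^d$, $\mu$ is the Lebesgue measure, and we consider
\begin{equation}\label{spde}
du=A(t)u\,dt+g^k\,dW^k_t,\qquad u(0)=0 .
\end{equation}
In both examples below, $A(t)$ generates convolution operators $P_{r,t}$. For bounded $g\in\bL_2(l_2)$ the solution is $u(t)=\int_0^tP_{r,t}g^k(r)\,dW^k_r$. By the stochastic Fubini theorem, the derivatives of $u$ that we estimate have the form $\bT g$ with
$$
K(r,t,z,x)=1_{r<t}\,k(r,t,x-z).
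$$
The following criterion for (\ref{hor}) adapts the splitting used in \cite[Section 5]{KK}.

\begin{lemma}\label{lem crit}
Let $\varsigma:\fR^d\to[0,\infty)$ be an even Borel function which vanishes only at the origin and satisfies $\varsigma(h+h')\leq4(\varsigma(h)\vee\varsigma(h'))$. Suppose that there are $\beta,N_4>0$ such that, for all $0<r<s<t<T$, $R>0$ and $h\in\fR^d$,
\begin{align}
\int_{\varsigma(z)\geq R}|k(r,t,z)|\,dz&\leq N_4(t-r)^{-1/2}\Big(\frac{t-r}{R}\Big)^\beta,\label{k1}\\
\|k(r,t,\cdot+h)-k(r,t,\cdot)\|_{L_1}&\leq N_4(t-r)^{-1/2}\Big(\frac{\varsigma(h)}{t-r}\Big)^\beta,\label{k2}\\
\|k(r,t,\cdot)-k(r,s,\cdot)\|_{L_1}&\leq N_4(s-r)^{-1/2}\Big(\frac{t-s}{s-r}\Big)^\beta.\label{k3}
\end{align}
Then {\rm(\ref{hor})} holds for $\rho(X,Y)=|t-s|\vee\varsigma(x-y)$, with $C_0=5$ and $N_1=N(\beta)N_4$.
\end{lemma}

\begin{proof}
Let $R=\rho(X,Y)>0$. Both kernels in (\ref{hor}) vanish for $r\geq t+R$.

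If $t-3R<r<t+R$, then $\rho(X,Z)\geq5R$ forces $\varsigma(x-z)\geq5R$, and hence $\varsigma(y-z)\geq R$. We estimate the two kernels separately by (\ref{k1}). These $r$ contribute at most $NN_4^2\int_0^{4R}(\tau/R)^{2\beta}\tau^{-1}d\tau$.

If $r\leq t-3R$, then $(s\wedge t)-r\geq\frac23(t-r)$. By (\ref{k2}) and (\ref{k3}), these $r$ contribute at most $NN_4^2\int_{3R}^\infty(R/\tau)^{2\beta}\tau^{-1}d\tau$. Both integrals are finite and independent of $R$.
\end{proof}

\subsection{Second-order equations with excessive weights}

Let $A(t)=a^{ij}(t)D_iD_j$, where $a(t)$ is a nonrandom symmetric matrix, Borel in $t$, with $\kappa I\leq a(t)\leq\kappa^{-1}I$ for some $\kappa>0$. Then $P_{r,t}$ is convolution with the centered Gaussian density $\Gamma(r,t,\cdot)$ of covariance $\Sigma_{r,t}=2\int_r^ta(s)ds$. We call a weight $w$ \emph{excessive} if
$$
P_{s,t}w(t,\cdot)\leq w(s,\cdot)\qquad\text{for all }0<s<t<T .
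$$

\begin{thm}\label{thm weight}
For every excessive weight $w$, every $p\geq2$ and every bounded $g\in\bL_2(l_2)$, the solution of {\rm(\ref{spde})} satisfies
$$
\|\nabla u\|_{\bL_p(w)}\leq N(d,\kappa)\,p\,\|g\|_{\bL_p(w)} .
$$
\end{thm}

\begin{proof}
Fix $i$, and let $k=D_i\Gamma$ and $\varsigma(h)=|h|^2$. Case (B) of Assumption \ref{as cases} holds with $N_2=2$. Differentiating the Gaussian density, we see that
\begin{gather*}
\int|z||k(r,t,z)|\,dz\leq N,\qquad\|\nabla k(r,t,\cdot)\|_{L_1}\leq N(t-r)^{-1},\\
\int|h|\,\Gamma(s,t,h)\,dh\leq N(t-s)^{1/2},
\end{gather*}
with $N=N(d,\kappa)$. The first two bounds give (\ref{k1}) and (\ref{k2}) with $\beta=1/2$. The last two give (\ref{k3}), because $k(r,t,\cdot)=k(r,s,\cdot)*\Gamma(s,t,\cdot)$. So Assumption \ref{as hor} holds.

We turn to Assumption \ref{as L2}. Let $h$ be bounded, and let $\xi$ be a centered Gaussian vector of covariance $\Sigma_{s,t}$. Then
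$$
\nabla P_{s,t}h(x)=\bE\big[(h(x+\xi)-P_{s,t}h(x))\,\Sigma_{s,t}^{-1}\xi\big].
$$
By the Cauchy-Schwarz inequality we obtain the well-known reverse Poincar\'e inequality (cf.\ \cite{BGL})
\begin{equation}\label{rp}
2\kappa(t-s)|\nabla P_{s,t}h|^2+|P_{s,t}h|^2\leq P_{s,t}|h|^2 .
\end{equation}

Fix $r$, and put $v(t)=P_{r,t}h$ and $J(t)=\int|v(t,x)|^2w(t,x)\,dx$ for $t\geq r$. Suppose $J(r)<\infty$. Apply (\ref{rp}) to $v(s)$ and integrate against $w(t,\cdot)$. Since $P_{s,t}$ is symmetric and $w$ is excessive,
$$
2\kappa(t-s)\int|\nabla v(t,x)|^2w(t,x)\,dx+J(t)\leq J(s),\qquad r\leq s<t<T .
$$
In particular $J$ is nonincreasing. Take $s=t-\varepsilon$ and integrate over $t\in(r+\varepsilon,T')$, where $T'<T$. This gives
$$
2\kappa\varepsilon\int_{r+\varepsilon}^{T'}\int|\nabla v|^2w\,dx\,dt\leq\int_r^{r+\varepsilon}J(t)\,dt\leq\varepsilon J(r).
$$
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ and $T'\uparrow T$, we get (\ref{fibre}) with $N_0^2=1/(2\kappa)$. Hence Assumption \ref{as L2} holds. Theorem \ref{main thm} now estimates $D_iu$, and we sum over $i$.
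\end{proof}

\begin{example}
The weight $w\equiv1$ gives Krylov's estimate \cite{Kr99}, with the constant $Np$. Other excessive weights are
$$
w(t,x)=\exp\Big(\theta\cdot x-\int_0^ta^{ij}(s)\theta^i\theta^jds\Big),\qquad\theta\in\fR^d,
$$
and, if $T<\infty$, $w(t,x)=\Gamma(t,T,x_0-x)$. In general these are not doubling, and so are not Muckenhoupt weights. The last choice gives a \emph{pointwise} inequality between heat potentials: for every $x_0\in\fR^d$,
$$
\int_0^TP_{t,T}\big(\bE|\nabla u(t)|^p\big)(x_0)\,dt\leq(Np)^p\int_0^TP_{t,T}\big(\bE|g(t)|^p\big)(x_0)\,dt,
$$
where $N=N(d,\kappa)$.
\end{example}

\subsection{Subordinate Brownian motions without scaling}

Let $\phi$ be an unbounded Bernstein function with $\phi(0+)=0$, and let $S_\tau$ be the subordinator with $\bE e^{-\lambda S_\tau}=e^{-\tau\phi(\lambda)}$ (see \cite{SSV}). Then $\phi$ is a concave increasing bijection of $(0,\infty)$, and $S_\tau>0$ a.s.\ for $\tau>0$. Take $A=-\phi(-\Delta)$ and $T=\infty$. The operator $P_{r,t}$ is convolution with $\pi_{t-r}$, where
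$$
\pi_\tau(z)=\bE\big[(4\pi S_\tau)^{-d/2}e^{-|z|^2/(4S_\tau)}\big].
$$

\begin{thm}\label{thm bern}
For every such $\phi$, every $p\geq2$ and every bounded $g\in\bL_2(l_2)$,
$$
\|\phi(-\Delta)^{1/2}u\|_{\bL_p}\leq N(d,\phi)\,p\,\|g\|_{\bL_p}.
$$
\end{thm}

\begin{remark}
In \cite{KK} this estimate, with an unspecified constant, is derived from pointwise kernel bounds and two-sided power scaling of $\phi$. For each fixed $p$ it can also be deduced from \cite{NVW12}. The point here is the linear constant, and the fact that the H\"ormander condition holds for every $\phi$ once non-doubling distances are allowed. We use
$$
\varsigma(h)=1/\phi(|h|^{-2}),\qquad\varsigma(0)=0 .
$$
For $\phi(\lambda)=\log(1+\lambda)$, the set $\{\varsigma<c\}$ has measure $N(e^{1/c}-1)^{-d/2}$, so doubling fails.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm bern}]
We apply case (A) of Theorem \ref{main thm}. The inequality $\phi(\lambda/4)\geq\phi(\lambda)/4$ shows that $\varsigma$ is admissible in Lemma \ref{lem crit}.

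Gomilko and Tomilov \cite[Theorem 1.1]{GT} proved that if $-B$ generates a sectorially bounded holomorphic $C_0$-semigroup on a Banach space, then so does $-\phi(B)$. For $B=-\Delta$ on $L_1(\fR^d)$, this implies that the derivative of $\tau\mapsto e^{-\tau\phi(B)}$ has operator norm at most $N/\tau$. Hence
\begin{equation}\label{time}
\|\pi_{\tau+v}-\pi_\tau\|_{L_1}\leq N(1\wedge v/\tau),\qquad\tau,v>0 .
\end{equation}
Therefore the function
$$
k_\tau=\frac1{2\sqrt\pi}\int_0^\infty(\pi_\tau-\pi_{\tau+v})\,v^{-3/2}dv
$$
satisfies $\|k_\tau\|_{L_1}\leq N\tau^{-1/2}$. Its Fourier transform is $\phi(|\xi|^2)^{1/2}e^{-\tau\phi(|\xi|^2)}$. So $k(r,t,\cdot)=k_{t-r}$ is the required kernel, and Plancherel's theorem gives Assumption \ref{as L2} with $N_0^2=1/2$.

We check (\ref{k1})--(\ref{k3}) with $\beta=1/4$. Since $k_\tau=k_{\tau/2}*\pi_{\tau/2}$, inequality (\ref{k3}) follows from (\ref{time}).

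Next, concavity gives $\phi(\theta^2\lambda)\geq\theta^2\phi(\lambda)$ for $\theta\leq1$, and Chebyshev's inequality gives $\bP(S_\tau<1/\lambda)\leq e^{1-\tau\phi(\lambda)}$. Hence, for $h\neq0$,
\begin{align*}
\|\pi_\tau(\cdot+h)-\pi_\tau\|_{L_1}&\leq2\,\bE\big(1\wedge|h|S_\tau^{-1/2}\big)=2\int_0^1\bP(S_\tau<|h|^2/\theta^2)\,d\theta\\
&\leq2e\int_0^1e^{-\theta^2\tau/\varsigma(h)}d\theta\leq N\big(1\wedge(\varsigma(h)/\tau)^{1/2}\big).
\end{align*}
Together with $k_\tau=k_{\tau/2}*\pi_{\tau/2}$, this proves (\ref{k2}).

Finally, given $R>0$, choose $\lambda$ with $\phi(\lambda)=1/R$. Then $\{\varsigma\geq R\}=\{|z|^2\geq1/\lambda\}$, and
$$
\int_{\varsigma\geq R}\pi_\tau\,dz\leq\bE(1\wedge2d\lambda S_\tau)\leq4d\,\bE(1-e^{-\lambda S_\tau})\leq4d\tau/R .
$$
Combining this with (\ref{time}), we obtain
$$
\int_{\varsigma\geq R}|\pi_\tau-\pi_{\tau+v}|\,dz\leq N\Big(1\wedge\frac v\tau\Big)^{3/4}\Big(\frac{\tau+v}R\Big)^{1/4}.
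$$
Integration against $v^{-3/2}dv$ gives $N\tau^{-1/2}(\tau/R)^{1/4}$, which is (\ref{k1}). Lemma \ref{lem crit} and Theorem \ref{main thm} complete the proof.
\end{proof}

\subsection{Optimality of the constant}

The factor $p$ in Theorem \ref{main thm} and the factor $\sqrt p$ in Theorem \ref{LP thm} are of the best possible order, already for (\ref{heat}) on the line. This equation falls under each of (A), (B) and (C).

\begin{thm}\label{thm sharp}
Let $d=1$, $T=\infty$ and $g(r,z)=1_{(0,2)}(r)1_{(0,1)}(z)$. Let $u$ solve {\rm(\ref{heat})}, and let $\cG$ be the square function associated with $g\mapsto u_x$. There is an absolute constant $c>0$ such that, for all $p\geq2$,
$$
\|\cG g\|_{L_p}\geq c\sqrt p\,\|g\|_{L_p},\qquad\|u_x\|_{\bL_p}\geq c\,p\,\|g\|_{\bL_p}.
$$
\end{thm}

\begin{proof}
Let $\Gamma_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/(4\tau)}$. For $1<t<2$,
$$
\cG g(t,x)^2=\int_0^t\big(\Gamma_\tau(x)-\Gamma_\tau(x-1)\big)^2d\tau .
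$$
Let $0<x<e^{-p}$, so that $x<1/4$, and let $x^2\leq\tau\leq1$. Then $\Gamma_\tau(x-1)\leq e^{-1/8}\Gamma_\tau(x)$ and $\Gamma_\tau(x)\geq e^{-1/4}(4\pi\tau)^{-1/2}$. Thus
$$
\cG g(t,x)^2\geq c\int_{x^2}^1\frac{d\tau}\tau\geq2cp
$$
on a set of measure $e^{-p}$. Since $\|g\|_{L_p}\leq2$, the first inequality follows. As $g$ is nonrandom, $u_x(t,x)$ is a centered Gaussian variable of variance $\cG g(t,x)^2$. Its $L_p(\Omega)$-norm is therefore at least $c\sqrt p\,\cG g(t,x)$, which gives the second inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{CR} M. Calzi and E. Rizzo, \emph{Vector-valued singular integrals on locally doubling spaces}, arXiv:2602.06010.

\bibitem{CK} E. Carlen and P. Kr\'ee, \emph{$L^p$ estimates on iterated stochastic integrals}, Ann. Probab. 19 (1991), 354--368.

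\bibitem{GT} A. Gomilko and Yu. Tomilov, \emph{On subordination of holomorphic semigroups}, Adv. Math. 283 (2015), 155--194; arXiv:1408.1417.

\bibitem{HLYY} T. Hyt\"onen, S. Liu, Da. Yang and Do. Yang, \emph{Boundedness of Calder\'on-Zygmund operators on non-homogeneous metric measure spaces}, Canad. J. Math. 64 (2012), 892--923.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{HR} T. Hyt\"onen and A. Ros\'en, \emph{Causal sparse domination of Beurling maximal regularity operators}, arXiv:2108.10597.

\bibitem{KK} I. Kim and K.-H. Kim, \emph{Boundedness of stochastic singular integral operators and its application to stochastic partial differential equations}, arXiv:1608.08728. Published in revised form in Trans. Amer. Math. Soc. 373 (2020), 5653--5684.

\bibitem{Kr94} N. V. Krylov, \emph{A generalization of the Littlewood-Paley inequality and some other results related to stochastic partial differential equations}, Ulam Quart. 2 (1994), 16--26.

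\bibitem{Kr99} N. V. Krylov, \emph{An analytic approach to SPDEs}, in Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys Monogr. 64, Amer. Math. Soc., 1999, 185--242.

\bibitem{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017), 181--195.

\bibitem{Le} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016), 341--349.

\bibitem{Lo} E. Lorist, \emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type}, J. Geom. Anal. 31 (2021), 9366--9405.

\bibitem{Lothesis} E. Lorist, \emph{Vector-valued harmonic analysis with applications to SPDE}, Ph.D. thesis, Delft University of Technology, 2021.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266.

\bibitem{LV} E. Lorist and M. Veraar, \emph{Singular stochastic integral operators}, Anal. PDE 14 (2021), 1443--1507.

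\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on-Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. 1998, no. 9, 463--487.

\bibitem{NVW07} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. 35 (2007), 1438--1478.

\bibitem{NVW12} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tolsa} X. Tolsa, \emph{BMO, $H^1$, and Calder\'on-Zygmund operators for non doubling measures}, Math. Ann. 319 (2001), 89--149.

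\end{thebibliography}

\end{document}
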